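\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{$SU(3)$, $G_2$, $Spin(7)$-instantons and parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion connection of a compact $SU(3)$-manifold is shown to be an instanton if and only if its torsion is parallel. No condition on the Lee form is needed, and the same holds on compact Calabi-Yau manifolds with torsion in every dimension. On a compact $G_2$-manifold the torsion is parallel exactly when the connection is an instanton and the structure is of constant type. On a compact $Spin(7)$-manifold it is parallel exactly when both the connection and the Lee form are instantons. The additional conditions in dimensions 7 and 8 cannot be dropped: a $G_2$-structure on $S^7$ is constructed whose torsion connection is an instanton with non-symmetric curvature.
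\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supersymmetric heterotic background carries a metric $g$, a flux $H$, a dilaton $\phi$, a gauge field $A$ and a spinor $\epsilon$. They satisfy the gravitino, dilatino and gaugino equations \cite{Str}
\begin{equation}\label{sup}
\nabla\epsilon=0,\qquad (2d\phi+H)\cdot\epsilon=0,\qquad F^A\cdot\epsilon=0 ,
\end{equation}
where $\nabla=\nabla^g+\frac12T$ has torsion $T=H$. In dimensions 6, 7 and 8 the first equation says that $\nabla$ preserves an $SU(3)$, $G_2$ or $Spin(7)$-structure, and the last one says that $A$ is an instanton. The equations of motion require an instanton on the tangent bundle as well \cite{I2}. The \emph{torsion connection} $\nabla$ is a natural candidate for both.

P.~Ivanov and S.~Ivanov \cite[Theorem 4.1]{II} characterized the $SU(3)$-structures which solve the gravitino equation. They also lifted those for which $\nabla$ is an instanton to solutions of \eqref{sup} in dimensions 7 and 8. They observed that $\nabla$ is an instanton when its curvature is symmetric in the two pairs of arguments, in particular when $\nabla T=0$. All their examples have parallel torsion. In the present paper we determine when this is forced on a compact manifold.

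The converse implication is known under additional assumptions. For co-calibrated $G_2$-structures on 2-step nilpotent Lie groups it is due to Clarke, del Barco and Moreno \cite{CBM}. In dimension 6, Ivanov and Ugarte \cite{IU} proved it on compact manifolds with co-closed Lee form, and locally when the Lee form is parallel and the Nijenhuis tensor has constant norm. Ivanov, Petkov and Ugarte \cite{IPU} proved it for $G_2$-structures with parallel Lee form, for compact $G_2$-manifolds of constant type with co-closed Lee form, and for compact $Spin(7)$-manifolds on which the alternation of $\nabla T$ vanishes. They also treated compact manifolds with $dT=0$. Compact $SU(4)$-manifolds with parallel Nijenhuis tensor are treated in \cite{I3} when $Ric=0$ or $dT=0$.

We show that no additional assumption is needed on a compact 6-manifold. There the gravitino and gaugino equations with $A=\nabla$ hold if and only if the conditions of \cite[Theorem 4.1]{II} hold and $\nabla T=0$ (Theorem~\ref{t6}). The proof applies to compact Hermitian manifolds of any dimension (Theorem~\ref{therm}).

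In dimensions 7 and 8 we obtain necessary and sufficient conditions. On a compact $Spin(7)$-manifold, $\nabla T=0$ if and only if $\nabla$ is an instanton and the differential of the Lee form lies in $spin(7)$ (Theorem~\ref{t8}). On a compact $G_2$-manifold with fundamental form $\omega$, $\nabla T=0$ if and only if $\nabla$ is an instanton and $(d\omega,*\omega)$ is constant (Theorem~\ref{t7}). Both theorems follow from one integral formula, \eqref{main}. The dilatino equation implies the additional conditions, so every compact solution of \eqref{sup} with $A=\nabla$ has parallel torsion.

These conditions cannot be omitted, as the flat Cartan-Schouten connection on $S^7$ already shows \cite{AF}. One might still expect a compact instanton torsion connection to have symmetric curvature. This is false too: we construct a counterexample on $S^7$ (Theorem~\ref{ts7}). Finally, compactness cannot be replaced by completeness in any of the three dimensions.

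\section{General properties of the torsion connection}

Manifolds are connected and without boundary. We use orthonormal frames and sum over repeated indices. Dots and norms denote full contractions, without factorials. Two-forms are identified with skew-symmetric matrices, and $\{x,y\}=xy+yx$. We write $T_v=v\lrcorner T$, $T_i=T_{e_i}$ and $(T\cdot\alpha)_i=T_{ijk}\alpha_{jk}$.

\subsection{Existence in $d=6,7,8$}
Let $(g,J,\Psi^++\sqrt{-1}\Psi^-)$ be an $SU(3)$-structure with K\"ahler form $F$, Nijenhuis tensor $N$ and Lee form $\theta^6$. By \cite[Theorem 4.1]{II} it is preserved by a connection with torsion 3-form if and only if $N$ is a 3-form and
\begin{equation}\label{cy}
d\Psi^\pm=\theta^6\wedge\Psi^\pm-\tfrac14(N,\Psi^\pm)*F .
\end{equation}
The connection is unique, with torsion
\begin{equation}\label{tor}
T=-*dF+*(\theta^6\wedge F)+\tfrac14(N,\Psi^+)\Psi^++\tfrac14(N,\Psi^-)\Psi^- .
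\end{equation}
A $G_2$-structure $\omega$ has such a connection if and only if it is \emph{integrable}, $d*\omega=\theta^7\wedge*\omega$. The connection is unique, and $T\cdot\omega$ is a fixed non-zero multiple of $(d\omega,*\omega)$ \cite{FI}. The structure is of \emph{constant type} if this function is constant. Every $Spin(7)$-structure $\Phi$ has a unique such connection \cite{I1}; its Lee form is denoted by $\theta^8$.

The dilatino equation makes the Lee form a fixed non-zero multiple of $d\phi$, and in dimension 7 it also forces $(d\omega,*\omega)=0$ (see \cite[Section 3]{II}).

\subsection{Curvature}
Put $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{jk}=R_{ijki}$. If $\mathfrak g$ is the Lie algebra of the structure group, then $R\in\Lambda^2\otimes\mathfrak g$. The connection is an \emph{instanton} if $R\in\mathfrak g\otimes\mathfrak g$. The Ricci identity is
\begin{equation}\label{ricci}
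\nabla_i\nabla_j-\nabla_j\nabla_i=R(e_i,e_j)-T_{ijm}\nabla_m .
\end{equation}
Write $\nabla T=K+P$, where the 4-form $K=\Alt\nabla T$ is the orthogonal projection to $\Lambda^4$. Set
\begin{gather*}
D_{ijkl}=\tfrac12(R_{ijkl}-R_{klij}),\qquad \beta_{jk}=(\delta T)_{jk}=-\nabla_iT_{ijk},\\
\sigma_{ijkl}=T_{ijm}T_{klm}+T_{jkm}T_{ilm}+T_{kim}T_{jlm}.
\end{gather*}
Then $\sigma$ is a 4-form, $\sigma_{ijkl}T_{jkl}=0$ and $dT=4K+2\sigma$. The first Bianchi identity \cite{FI,IPU} reads
\begin{equation}\label{bi}
R_{ijkl}+R_{iklj}+R_{iljk}=(P+3K+\sigma)_{ijkl}.
\end{equation}
The cyclic sum of $R-D$ is a 4-form, and that of $D$ has zero alternation. Hence
\begin{equation}\label{PD}
\begin{gathered}
P_{ijkl}=D_{ijkl}+D_{iklj}+D_{iljk},\qquad D_{ijki}=-\tfrac12\beta_{jk},\\
\nabla_iT_{jkl}-\nabla_jT_{ikl}=2(K+D)_{ijkl}.
\end{gathered}
\end{equation}
So $D=0$ if and only if $P=0$, and in this case $\nabla$ is an instanton.

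\subsection{$Spin(7)$-algebra}
The operator $(\Phi\alpha)_{ij}=\Phi_{ijkl}\alpha_{kl}$ equals $-2$ on $spin(7)$ and $6$ on the complement $\Lambda^2_7$. The component of $\alpha$ in $\Lambda^2_7$ is denoted by $\alpha_7$. Locally $\Lambda^2_7$ has a basis $\gamma_1,\dots,\gamma_7$ with $\{\gamma_A,\gamma_B\}=-2\delta_{AB}$. The 28 matrices $\gamma_A$ and $\gamma_A\gamma_B$, $A<B$, are orthogonal with square norm 8, and the products span $spin(7)$. Thus
\begin{equation}\label{gg}
(\gamma_A)_{ij}(\gamma_A)_{kl}=\Phi_{ijkl}+\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk},\qquad \Phi\alpha=(\gamma_A\cdot\alpha)\gamma_A-2\alpha .
\end{equation}
In particular $\Phi=\Alt(\gamma_A\otimes\gamma_A)$, and $\gamma_Ah\gamma_A=h-(\tr h)g$ for symmetric $h$. Capital indices refer to the bundle $\Lambda^2_7$ with the connection induced by $\nabla$, so the $\gamma_A$ commute with covariant differentiation. Define
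\[
\theta_i=\tfrac16T_{jkl}\Phi_{jkli},\qquad \eta=\theta\lrcorner T,\qquad \tau^A=T\cdot\gamma_A .
\]
The form $\theta$ is a fixed non-zero multiple of $\theta^8$, and $\gamma_A\tau^A=-6\theta$. We have
\begin{equation}\label{cyc}
\tau^A_k(\gamma_A)_{lm}+\tau^A_l(\gamma_A)_{mk}+\tau^A_m(\gamma_A)_{kl}=4T_{klm}-2\theta_r\Phi_{rklm}.
\end{equation}
Indeed, the cyclic sum of $(\Phi T_k)_{lm}$ defines an equivariant trace-free endomorphism of $\Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48}$. It equals $12$ on the forms $T=v\lrcorner\Phi$, for which $\theta=-7v$. Hence it equals $-2$ on $\Lambda^3_{48}$, where $\theta=0$, and \eqref{cyc} follows.

Contracting \eqref{cyc} with $T$, with $\theta$ and with a 2-form $\alpha$ gives
\begin{gather}
|\tau|^2=\tfrac43|T|^2+4|\theta|^2,\qquad \tau^A\wedge\gamma_A\theta=4\eta-8\eta_7,\label{norm}\\
\gamma_A\alpha\tau^A=2\,T\cdot\alpha+(\Phi\alpha)\theta-\tfrac12(\gamma_A\cdot\alpha)\tau^A.\label{V}
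\end{gather}
For a 4-tensor $C$ put $\Pi(C)_{ij}=\frac16C_{iabc}\Phi_{jabc}$, and let $s=\Pi(\sigma)$. By \eqref{gg} and \eqref{V},
\begin{equation}\label{s}
s_{ij}=\tfrac12(\gamma_AT_i\tau^A)_j-T_i\cdot T_j=-\tfrac14\tau^A_i\tau^A_j+\tfrac12\tau^A_i(\gamma_A\theta)_j-\eta_{ij}.
\end{equation}
By \eqref{norm}, the skew-symmetric part of $s$ is $-2\eta_7$.

\section{Compact $SU(3)$-instantons}

\begin{thm}\label{t6}
For an $SU(3)$-structure on a compact 6-manifold the following are equivalent.
\begin{enumerate}
\item[a)] The structure is preserved by a connection with torsion 3-form which is an $SU(3)$-instanton.
\item[b)] The tensor $N$ is a 3-form, \eqref{cy} holds, and the form \eqref{tor} is parallel with respect to $\nabla=\nabla^g+\frac12T$.
\end{enumerate}
\end{thm}

Section 2 shows that b) implies a). The converse is contained in the next result.

\begin{thm}\label{therm}
Let $(M^{2m},g,J)$ be a compact almost Hermitian manifold with a Hermitian connection $\nabla$ whose torsion is a 3-form. Suppose that the curvature 2-form is primitive of type $(1,1)$, that is, $R\in su(m)\otimes u(m)$. If $m=3$, or if $\nabla N=0$, then $\nabla T=0$.
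\end{thm}

\begin{proof}
We work in a unitary frame $e_a$. We first show that a complex tensor field $u$ with $\nabla^{1,0}u=0$ is parallel; this is the Bochner argument of Kobayashi and Wu \cite{KW}. Since $R(e_a,\bar e_a)=0$, \eqref{ricci} gives $\nabla_a\nabla_{\bar a}u=\nabla_Zu$, where $Z$ is the $(0,1)$-part of $-T(e_a,\bar e_a)$. Also $\langle\nabla_Zu,u\rangle=Z|u|^2$. Therefore
\[
\nabla_a\nabla_{\bar a}|u|^2-Z|u|^2=\langle\nabla_{\bar a}u,\nabla_{\bar a}u\rangle\ge0 .
\]
The real part of the operator on the left is elliptic with no term of order zero. By the maximum principle $|u|$ is constant, and then $\nabla u=0$.

Now $D\in\Lambda^{1,1}\otimes\Lambda^{1,1}$. By \eqref{PD}, a component of $P$ vanishes unless exactly two of its indices are barred. Hence
\[
\nabla_aT_{bcd}=K_{abcd},\qquad \nabla_aT_{bc\bar d}=K_{abc\bar d}=-\nabla_{\bar d}T_{abc}.
\]
If $m=3$ then $K_{abcd}=0$, so $T^{3,0}$ is parallel by the first paragraph. If $\nabla N=0$ the same is true, because $N=4(T^{3,0}+T^{0,3})$ (see \cite[Section 3]{II}). In both cases the second identity gives $\nabla^{1,0}T^{2,1}=0$. So $T^{2,1}$ is parallel too, and $\nabla T=0$ since $T$ is real.
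\end{proof}

\begin{co}
On a compact Hermitian manifold whose Bismut connection has holonomy in $SU(m)$, this connection is an $SU(m)$-instanton if and only if its torsion is parallel.
\end{co}

\begin{rem}
In the integrable case, the relation between $R^{2,0}$ and $\nabla^{1,0}T^{2,1}$ goes back to the work of Zhao and Zheng \cite{ZZ} on parallel Bismut torsion. Theorem~\ref{t6} places every compact $SU(3)$-instanton torsion connection in the local classification of Moroianu and Semmelmann \cite[Theorem 1.3]{MS}.
\end{rem}

\section{Compact $Spin(7)$ and $G_2$-instantons}

\begin{thm}\label{t8}
On a compact $Spin(7)$-manifold the following are equivalent.
\begin{enumerate}
\item[a)] The torsion connection is a $Spin(7)$-instanton and $d\theta^8\in spin(7)$.
\item[b)] $\nabla T=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t7}
On a compact integrable $G_2$-manifold the following are equivalent.
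\begin{enumerate}
\item[a)] The torsion connection is a $G_2$-instanton and $(d\omega,*\omega)$ is constant.
\item[b)] $\nabla T=0$.
\end{enumerate}
\end{thm}

We first describe $K$. Then we integrate several divergences and eliminate the terms which are linear in $\nabla T$.

\subsection{Pointwise identities}
Put $h=-\Pi(K)$ and $\kappa^A_{ij}=K_{ijkl}(\gamma_A)_{kl}$.

\begin{lem}\label{l1}
If $\nabla$ is a $Spin(7)$-instanton, then $\beta\in spin(7)$ and
\begin{gather}
\nabla_i\theta_j=h_{ij}+\tfrac12\beta_{ij},\qquad Ric=-3h+s-\tfrac12\beta,\label{th}\\
\nabla_i\tau^A_j-\nabla_j\tau^A_i=2\kappa^A_{ij},\qquad \nabla_i\tau^A_i=0,\label{dtau}\\
\nabla_iR_{ijkl}=\theta_iR_{ijkl}.\label{ym}
\end{gather}
The skew-symmetric part of $h$ is $-\frac23\eta_7$, and $(d\theta)_7=-\frac13\eta_7$.
\end{lem}

\begin{proof}
We have $D\in\Lambda^2spin(7)$, so its Ricci contraction $-\frac12\beta$ is a sum of commutators in $spin(7)$. Now \eqref{dtau} follows from \eqref{PD}.

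For a tensor in $\Lambda^2\otimes spin(7)$, applying $\Pi$ to the cyclic sum in \eqref{bi} gives its Ricci contraction. Hence $\Pi(P)=-\frac12\beta$, and $s-3h$ is the symmetric part of $Ric$. Since $\nabla\theta=-\Pi(\nabla T)$, we obtain \eqref{th} and the skew-symmetric part of $h$. The last claim follows from $d\theta_{ij}=\nabla_i\theta_j-\nabla_j\theta_i+\eta_{ij}$.

Identity \eqref{ym} is taken from \cite{IPU}. To prove it, contract the second Bianchi identity with $\Phi$. This gives $2\nabla_iR_{pikl}=(\Phi T_r)_{pj}R_{rjkl}$. By \eqref{V}, $(\Phi T_r)_{pj}\alpha_{rj}=2(\alpha\theta)_p$ for every $\alpha\in spin(7)$.
\end{proof}

Until the end of Section \ref{int} we assume condition a) of Theorem~\ref{t8}. Then $\eta_7=0$, the tensors $h$ and $s$ are symmetric, and
\begin{equation}\label{perp}
\tau^A\cdot\theta=0,\qquad s(\theta,\theta)=0,\qquad d\theta=\beta+\eta .
\end{equation}
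Let $n=\tr h=\nabla_i\theta_i$. For a symmetric $7\times7$ matrix $z$ put
\[
\Omega_z=\Alt(z_{AB}\gamma_A\otimes\gamma_B).
\]
Let $h\diamond\Phi=2\Alt(\gamma_A\otimes\{h,\gamma_A\})$ be the action of $h$ on $\Phi$ as a derivation, $(h\diamond\Phi)_{ijkl}=h_{ir}\Phi_{rjkl}+\dots+h_{lr}\Phi_{ijkr}$.

\begin{lem}\label{l2}
There is a unique symmetric $z$ with $\tr z=n$ such that
\begin{equation}\label{K}
K=\tfrac34\Omega_z-\tfrac14h\diamond\Phi,\qquad \kappa^A=z_{AB}\gamma_B-\{h,\gamma_A\},\qquad \gamma_A\kappa^A=6h .
\end{equation}
Moreover $\kappa^A\cdot\gamma_B=8z_{AB}-2n\delta_{AB}$ and
\begin{equation}\label{Knorm}
|K|^2=6|z|^2+6|h|^2-\tfrac32n^2,\qquad |\kappa|^2=8|z|^2+12|h|^2-2n^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $(z,h)$ be any pair of symmetric matrices with the same trace $n$, and define $K$ by the first formula. Contracting the last two indices with $\gamma_C$ gives
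\begin{gather*}
3\Omega_z(\gamma_C)=8z_{CB}\gamma_B+2z_{AB}\gamma_A\gamma_C\gamma_B=4z_{CB}\gamma_B+2n\gamma_C,\\
(h\diamond\Phi)(\gamma_C)=\{h,\Phi\gamma_C\}+\Phi\{h,\gamma_C\}=4\{h,\gamma_C\}+2n\gamma_C .
\end{gather*}
The other two formulas in \eqref{K} follow. For every 4-form, \eqref{gg} gives $\gamma_A\kappa^A=-6\Pi(K)^t$. So $(z,h)\mapsto K$ is injective, and its image is a 63-dimensional space of 4-forms with $\Pi(K)=-h$ symmetric.

The skew-symmetric part of $\Pi$ is an equivariant map $\Lambda^4\to\Lambda^2$. It is non-zero on a monomial obtained from a monomial of $\Phi$ by changing one index. Its kernel therefore has dimension at most $70-7=63$, and so coincides with the above image.

The remaining formulas follow from \eqref{K}, using $K\cdot(h\diamond\Phi)=-24|h|^2$ and $\kappa^A\cdot\{h,\gamma_A\}=-2\tr(h\gamma_A\kappa^A)$.
\end{proof}

We shall meet the functions
\begin{gather*}
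\nu=n|\theta|^2,\qquad \mu=n|T|^2,\qquad q_0=h(\theta,\theta),\qquad q_1=h(\tau^A,\tau^A),\qquad q_2=h(\tau^A,\gamma_A\theta),\\
q_3=z_{AB}\,\tau^A\cdot\tau^B,\qquad q_4=z_{AB}\,\theta\cdot\gamma_A\tau^B,\qquad q_5=h_{ij}\,T_i\cdot T_j,\qquad u=\theta_iK_{ijkl}T_{jkl}.
\end{gather*}
Substituting \eqref{K} and the two expressions in \eqref{s} gives
\begin{gather}
4h\cdot s=2q_2-q_1,\qquad \kappa^A\cdot T_{\tau^A}=q_3-4h\cdot s-4q_5,\label{a1}\\
\tau^A\cdot\kappa^A\theta=-q_4-q_2-6q_0,\qquad 4u=3q_4+3q_2+6q_0.\label{a2}
\end{gather}

\begin{lem}\label{l3}
We have $K\cdot\sigma=\frac34\Omega_z\cdot\sigma-6h\cdot s$ and $\Omega_z\cdot\sigma=2q_3+4q_4+4\nu-\frac23\mu$.
\end{lem}

\begin{proof}
The first formula follows from $(h\diamond\Phi)\cdot\sigma=24h\cdot s$. For the second we may assume that $z$ is diagonal. Put $\rho^C=\tau^C-\gamma_C\theta$, so that $\gamma_C\rho^C=\theta$ and $|\rho|^2=|\tau|^2-5|\theta|^2$. Fix $A$, with no summation over it.

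Conjugation $X\mapsto\gamma_AX\gamma_A$ is $+1$ on $\gamma_C$ and $\gamma_A\gamma_C$ for $C\ne A$, and $-1$ on the other basis elements of $\Lambda^2$. Hence
\begin{align*}
\sigma\cdot(\gamma_A\otimes\gamma_A)&=|\tau^A|^2+2(\gamma_AT_m\gamma_A)\cdot T_m\\
&=|\tau^A|^2-2|T|^2+\tfrac12\sum_{C\neq A}\big(|\tau^C|^2+|T\cdot\gamma_A\gamma_C|^2\big).
\end{align*}
For $C\ne A$, \eqref{V} gives $T\cdot\gamma_A\gamma_C=\gamma_A\rho^C-\gamma_C\rho^A$. The square norms of these vectors add up to $|\rho|^2+3|\rho^A|^2+2\theta\cdot\gamma_A\rho^A$. Using $|\tau^A|^2=|\rho^A|^2-2\theta\cdot\gamma_A\rho^A+|\theta|^2$ and \eqref{norm}, we get
\[
\sigma\cdot(\gamma_A\otimes\gamma_A)=2|\rho^A|^2+2|\theta|^2-\tfrac23|T|^2 .
\]
Multiply by $z_{AA}$ and sum, noting that $z_{AB}\,\rho^A\cdot\rho^B=q_3+2q_4+\nu$.
\end{proof}

\subsection{The integral formula}\label{int}

\begin{prop}\label{pmain}
Under condition a) of Theorem~\ref{t8},
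\begin{equation}\label{main}
\int_M\Big(\tfrac43|P|^2+10|z|^2+2|h|^2+6n^2+5|\beta|^2\Big)\,vol=0 .
\end{equation}
\end{prop}

\begin{proof}
Write $f\simeq f'$ if $f$ and $f'$ have the same integral. Since $T$ is a 3-form, $\nabla_iV_i\simeq0$ for every vector field $V$. In particular $\theta(f)\simeq-nf$.

\smallskip
\emph{Step 1. Terms containing $\theta$.}
We have $2q_0=\theta(|\theta|^2)$. Also $\beta\cdot d\theta\simeq0$, because $\delta\beta=0$. With \eqref{th} and \eqref{perp} this gives
\[
q_0\simeq-\tfrac12\nu,\qquad \eta\cdot\beta\simeq-|\beta|^2,\qquad Ric(\theta,\theta)=-3q_0\simeq\tfrac32\nu .
\]
By \eqref{ricci} and \eqref{ym},
\begin{align*}
\nabla_i(\theta_j\nabla_j\theta_i)&=|h|^2-\tfrac14|\beta|^2+\theta(n)+Ric(\theta,\theta)-\tfrac12\eta\cdot\beta,\\
\nabla_i(Ric_{ij}\theta_j)&=Ric(\theta,\theta)-3|h|^2+h\cdot s-\tfrac14|\beta|^2 .
\end{align*}
Consequently
\begin{equation}\label{boch}
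\tfrac32\nu\simeq n^2-|h|^2-\tfrac14|\beta|^2,\qquad h\cdot s\simeq3n^2-6\nu-\tfrac12|\beta|^2 .
\end{equation}
Differentiate $\tau^A\cdot\theta=0$ along a vector $v$ and use \eqref{dtau}:
\[
v\cdot\nabla_\theta\tau^A+2\,v\cdot\kappa^A\theta+h(v,\tau^A)+\tfrac12\,v\cdot\beta\tau^A=0 .
\]
Take $v=\gamma_A\theta$, then $v=\tau^A$, and sum over $A$. By \eqref{V}, $\theta\cdot\gamma_A\beta\tau^A=2\eta\cdot\beta$. With \eqref{K} and \eqref{a2} we obtain
\[
q_2=6q_0+\eta\cdot\beta,\qquad 2q_4=q_1-2q_2-12q_0+\tfrac12\theta(|\tau|^2).
\]
Next, $4u=\frac12\theta(|T|^2)-3\theta_jT_{iab}\nabla_iT_{jab}$ by the definition of $K$. Hence
\[
\nabla_i(T_{iab}T_{jab}\theta_j)=q_5-\eta\cdot\beta+\tfrac16\theta(|T|^2)-\tfrac43u .
\]
Together with \eqref{norm}, \eqref{a1} and \eqref{a2}, these relations give successively
\begin{equation}\label{tab}
\begin{aligned}
q_2&\simeq-3\nu-|\beta|^2,& q_1&\simeq-12n^2+18\nu,\\
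q_4&\simeq-6n^2+14\nu-\tfrac13\mu+|\beta|^2,& u&\simeq-\tfrac92n^2+\tfrac{15}2\nu-\tfrac14\mu,\\
q_5&\simeq-6n^2+10\nu-\tfrac16\mu-|\beta|^2.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. A Chern-Simons term.}
Let $V_i=\Phi_{ijkl}\tr(T_jT_kT_l)$. By \eqref{PD} and the identity $[T_k,T_l]_{ab}=\sigma_{klab}-T_{klc}T_{abc}$,
\[
\nabla_iV_i=-\tfrac32\Phi_{klij}(K+D)_{ijab}\,(\sigma_{klab}-T_{klc}T_{abc}).
\]
The term with $D$ vanishes. Indeed, $\Phi D=-2D$ is skew-symmetric in the two pairs of indices, while the last factor is symmetric. Further, $\Phi K=\gamma_A\otimes\kappa^A-2K$ and $K_{klab}T_{klc}T_{abc}=\frac13K\cdot\sigma$. Thus
\[
-\tfrac23\nabla_iV_i=\Omega_z\cdot\sigma-12h\cdot s-\tfrac43K\cdot\sigma-\kappa^A\cdot T_{\tau^A}=4q_5-q_3
\]
by Lemma~\ref{l3} and \eqref{a1}. We conclude that
\begin{equation}\label{cs}
q_3\simeq4q_5,\qquad \kappa^A\cdot T_{\tau^A}\simeq q_1-2q_2 .
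\end{equation}

\smallskip
\emph{Step 3. The Yang-Mills equation.}
Let $V_i=(P+3K+\sigma)_{ijkl}T_{jkl}$, so that $\theta\cdot V=\frac12\theta(|T|^2)+2u$. By \eqref{bi} and \eqref{ym},
\[
\nabla_iV_i=\theta\cdot V+|\nabla T|^2+2|K|^2+K\cdot\sigma .
\]
Lemma~\ref{l3}, \eqref{boch}, \eqref{tab} and \eqref{cs} give $K\cdot\sigma\simeq-72n^2+141\nu-\frac52\mu$. Also $\theta\cdot V\simeq-9n^2+15\nu-\mu$. With \eqref{Knorm} we get
\begin{equation}\label{I}
|\nabla T|^2+12|z|^2+12|h|^2\simeq84n^2-156\nu+\tfrac72\mu .
\end{equation}

\smallskip
\emph{Step 4. A Weitzenb\"ock formula without curvature.}
For parallel structures, formulas of this kind are studied in \cite{SW}. The instanton condition and \eqref{ricci} give $(\gamma_A)_{ij}\nabla_i\nabla_j=-\frac12\nabla_{\tau^A}$. Put
\[
W_i=(\gamma_A)_{ij}\,(\gamma_A\tau^B)\cdot\nabla_j\tau^B,\qquad q_6=(\gamma_A\tau^B)\cdot\nabla_{\tau^A}\tau^B .
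\]
By \eqref{gg} and \eqref{dtau},
\[
\nabla_iW_i=|\nabla\tau|^2-2|\kappa|^2+\kappa^B\cdot\Phi\kappa^B-\tfrac12q_6 .
\]
The first identity in \eqref{norm}, applied to the 3-forms $\nabla_iT$, gives $|\nabla\tau|^2=\frac43|\nabla T|^2+4|h|^2+|\beta|^2$. By Lemma~\ref{l2}, $\kappa^B\cdot\Phi\kappa^B=64|z|^2-4n^2-2|\kappa|^2$. Therefore
\begin{equation}\label{w}
\tfrac12q_6\simeq\tfrac43|\nabla T|^2+32|z|^2-44|h|^2+4n^2+|\beta|^2 .
\end{equation}
To evaluate $q_6$, take $V=(\tau^A\cdot\tau^B)\gamma_A\tau^B$. Using \eqref{dtau} to exchange the two lower indices of $\nabla\tau$, we find
\[
\nabla_iV_i=(\tau^A\cdot\tau^B)\,\gamma_A\cdot\kappa^B+(\gamma_A\tau^B)\cdot\big(\nabla_{\tau^B}\tau^A+2\kappa^A\tau^B\big)+q_6-2\,\tau^B\cdot\gamma_A\kappa^B\tau^A .
\]
The first term equals $8q_3-2n|\tau|^2$. The second equals $6q_1-12q_1$, because $\gamma_A\tau^A=-6\theta$ and $\gamma_A\kappa^A=6h$. By \eqref{V}, the last term equals
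\[
-4\,\kappa^B\cdot T_{\tau^B}-2\,\tau^B\cdot(\Phi\kappa^B)\theta+8q_3-2n|\tau|^2 ,
\]
and $\tau^B\cdot(\Phi\kappa^B)\theta=-6q_4+2q_2+12q_0-12\nu$ by \eqref{gg} and \eqref{a2}. Now \eqref{cs} and \eqref{tab} give
\begin{align*}
q_6&\simeq10q_1-4q_2-16q_3-12q_4+24q_0+4n|\tau|^2-24\nu\\
&\simeq336n^2-636\nu+20\mu+56|\beta|^2 .
\end{align*}
Substituting in \eqref{w},
\begin{equation}\label{II}
\tfrac43|\nabla T|^2+32|z|^2-44|h|^2\simeq164n^2-318\nu+10\mu+27|\beta|^2 .
\end{equation}

\smallskip
\emph{Step 5.} Subtract $7$ times \eqref{II} from $20$ times \eqref{I}. The function $\mu$ cancels:
\[
\tfrac{32}3|\nabla T|^2+16|z|^2+548|h|^2\simeq532n^2-894\nu-189|\beta|^2 .
\]
Eliminating $\nu$ by \eqref{boch} and dividing by $8$, we get
\[
\tfrac43|\nabla T|^2+2|z|^2-6|h|^2+8n^2+5|\beta|^2\simeq0 .
\]
Since $|\nabla T|^2=|P|^2+|K|^2$, formula \eqref{Knorm} turns this into \eqref{main}.
\end{proof}

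\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t8}]
If a) holds, \eqref{main} gives $P=0$, $z=0$ and $h=0$. Then $K=0$ by \eqref{K}, so $\nabla T=0$. Conversely, if $\nabla T=0$ then $\nabla$ is an instanton and $h=0$. Lemma~\ref{l1} gives $\eta_7=0$ and $(d\theta)_7=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t7}]
Condition b) implies a), since $T\cdot\omega$ is then constant. Assume a). As in \cite[Section 5]{II}, give $M\times S^1$ the $Spin(7)$-structure $\Phi=e_0\wedge\omega+*\omega$. Its torsion connection is the product connection. It has the same torsion and is an instanton, because $g_2\subset spin(7)$.

The component $\theta_0=-\frac16T\cdot\omega$ is constant. Hence $\nabla_j\theta_0=\nabla_0\theta_j=\beta_{0j}=0$. By Lemma~\ref{l1}, $e_0\lrcorner\eta_7=0$. Non-zero elements of $\Lambda^2_7$ are invertible matrices, so $\eta_7=0$. Thus $d\theta\in spin(7)$, and Theorem~\ref{t8} applies.
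\end{proof}

\begin{co}
Let $M$ be a compact $SU(3)$, $G_2$ or $Spin(7)$-manifold which solves \eqref{sup} with $A=\nabla$, the dilaton being defined only locally. Then $T$ and $d\phi$ are $\nabla$-parallel. If the dilaton is globally defined, it is constant.
\end{co}

\begin{proof}
The dilatino equation gives $(d\omega,*\omega)=0$ in dimension 7 and $d\theta^8=0$ in dimension 8. So $\nabla T=0$ by Theorems \ref{t6}, \ref{t8} and \ref{t7}. The Lee form is a contraction of $T$ with parallel tensors, hence it is parallel. A globally defined $\phi$ has a critical point, so $d\phi=0$.
\end{proof}

\section{Examples}

\subsection{Complete instantons with non-parallel torsion}
On $\mathbb R^4$ take the complete metric $g=e^fg_0$, where $g_0$ is flat and $f=-\log(1+|x|^2)$. As for every conformally hyperk\"ahler 4-manifold \cite{CHS}, the three complex structures have a common torsion connection, with holonomy in $SU(2)$ and $T=\pm*df$. Since $df\lrcorner T=0$,
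\[
\nabla df=\nabla^gdf=-2e^fg .
\]
So $\nabla T$ is a non-zero 4-form, and $\nabla$ is an instanton by \eqref{PD}. The products with $\mathbb R^2$, $\mathbb R^3$ and $\mathbb R^4$ have exact Lee form, and $T\cdot\omega=0$ in dimension 7. Thus Theorems \ref{t6}, \ref{t8} and \ref{t7} all fail for complete manifolds.

\subsection{A compact instanton with non-symmetric curvature}

\begin{thm}\label{ts7}
The sphere $S^7$ carries a smooth integrable $G_2$-structure whose torsion connection is a $G_2$-instanton and whose curvature is not symmetric in the two pairs of arguments. In particular, $\nabla$ is not flat and $\nabla T$ is not a 4-form. The product $S^7\times S^1$ is a compact $Spin(7)$-manifold with the same properties.
\end{thm}

We use the $G_2$-invariant structures of Cleyton and Swann \cite{CS}, and reduce the instanton equation to one complex function as in \cite{HILP}. Here the structure and the connection determine each other, and the solution is found by shooting.

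\begin{proof}
\emph{Step 1. The equations.}
Let $(J,F,\Psi)$ be the nearly K\"ahler structure of $S^6$, normalized so that $\omega_0=t^2dt\wedge F+t^3\re\Psi$ is the flat $G_2$-structure of $\mathbb R^7$. Complex numbers act on $TS^6$ through $J$. The torsion connection $\bar\nabla$ of $S^6$ has curvature $\bar R\in su(3)\otimes su(3)$ and torsion $\bar T$ of type $(3,0)+(0,3)$.

The bundle $E=\mathbb Re\oplus TS^6=S^6\times\mathbb R^7$ carries the $G_2$-form $e\wedge F+\re\Psi$. Its trivial connection is $\bar\nabla_X+m(X)$. Here $m(X)\in g_2$ sends $e$ to $X$ and corresponds to the 2-form $e\wedge X-\frac12X\lrcorner\bar T$. Flatness gives $[m(X),m(Y)]=-\bar R(X,Y)-m(\bar T(X,Y))$.

For functions $w(t)>0$ and $\alpha(t)$ put $W=we^{i\alpha/3}$, and consider on $I\times S^6$
\[
\omega=w^2dt\wedge F+\re(W^3\Psi).
\]
The map $\partial_t\mapsto e$, $X\mapsto WX$ identifies the tangent bundle with $E$ and preserves the $G_2$-forms. On $E$ define a $G_2$-connection by
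\[
\nabla_{\partial_t}=\partial_t,\qquad \nabla_X=\bar\nabla_X+m(UX),\qquad U=W\,\overline{W'}/\,\overline W .
\]
Its torsion satisfies $g(T(\partial_t,X),\partial_t)=0$ and
\[
g(T(\partial_t,X),Y)=g(T(X,Y),\partial_t)=\big\langle(\overline WW'-W\overline{W'})X,Y\big\rangle .
\]
The remaining components form an $SU(3)$-invariant 3-tensor on $\mathbb C^3$, which is necessarily a 3-form. So $\omega$ is integrable and $\nabla$ is its torsion connection. The curvature is
\[
R(\partial_t,X)=m(U'X),\qquad R(X,Y)=(1-|U|^2)\bar R(X,Y)+m\big((U-\overline U^2)\bar T(X,Y)\big).
\]
Thus $\nabla$ is an instanton if the forms $dt\wedge\overline{U'}V+((\overline U-U^2)V)\lrcorner\bar T$, $V\in TS^6$, lie in the algebra $g_2$ of $\omega$. That algebra contains the forms $dt\wedge\overline WV-\frac12(W^2V)\lrcorner\bar T$. Hence $\nabla$ is an instanton if
\[
wU'=2e^{i\alpha}(\overline U^2-U).
\]
Put $Z=x+iy=w'+\frac i3w\alpha'$, so that $U=e^{i\alpha/3}\overline Z$. Let a dot denote $d/ds=w\,d/dt$. The equation becomes $\dot Z=iyZ+2c$, where $c=c_1+ic_2=\overline Z^2-e^{-i\alpha}Z$. Explicitly,
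\begin{equation}\label{ode}
\begin{aligned}
\dot x&=2x(x-\cos\alpha)-y(3y+2\sin\alpha),\\
\dot y&=-3xy-2y\cos\alpha+2x\sin\alpha,\qquad\qquad \dot\alpha=3y .
\end{aligned}
\end{equation}
We recover $w$ and $t$ from $\dot w=xw$ and $\dot t=w$. Moreover $R(\partial_t,X,\partial_t,Y)=2\langle\bar cX,Y\rangle$, so the curvature is not symmetric where $c_2\ne0$.

For $\xi=x-\cos\alpha$ and $v=\sin\alpha-3y$ we have
\begin{equation}\label{aux}
\begin{gathered}
\dot\xi=2x\xi+yv,\qquad \dot v=-9y\xi-6xv,\\
c_1=x\xi-y(4y+v),\qquad c_2=y\xi+xv,\qquad \dot c_2=2vc_1-(4x+2\cos\alpha)c_2 .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. The poles.}
In the coordinates $(x,y,\alpha)$, the point $o=(1,0,0)$ is a saddle of \eqref{ode} with eigenvalues $1,2,-6$. The symmetries $(s,Z,\alpha)\mapsto(-s,-Z,\alpha\mp\pi)$ take the saddles $o_\pm=(-1,0,\pm\pi)$ to $o$. The curve $\xi=v=0$, on which $\dot\alpha=\sin\alpha$, is an orbit $\Gamma_0$ from $o$ to $o_+$.

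By the Poincar\'e-Dulac theorem \cite{Ar}, the flow on the unstable manifold of $o$ is analytically equivalent to $\dot y_1=y_1$, $\dot y_2=2y_2+\varepsilon y_1^2$. Along $\Gamma_0$ we have $y_1\ne0$, and $\Gamma_0$ is a convergent power series in $e^s$. Hence $\varepsilon=0$. So every orbit leaving $o$ is a convergent power series in $e^s$. It is determined by, and depends continuously on, the coefficients $a,b$ in $y=ae^s+\cdots$, $\xi=be^{2s}+\cdots$.

The symmetry $(y,\alpha)\mapsto(-y,-\alpha)$ shows that $x$ is even in $e^s$ and that $y,\alpha$ are odd. Hence $w$ and $\alpha$ are odd analytic functions of $t$, with $w'(0)=1$. The forms $t\,dt$, $t^3F$ and $t^4\im\Psi$ are smooth on $\mathbb R^7$, and
\[
\omega=\frac{\re W^3}{t^3}\,\omega_0+\frac{tw^2-\re W^3}{t^5}\;t\,dt\wedge t^3F-\frac{\im W^3}{t^4}\;t^4\im\Psi .
\]
The three coefficients are even analytic functions of $t$. So $\omega$ extends smoothly over $t=0$, where it equals $\omega_0$. By the symmetries, the same holds, up to the sign of $\omega$, at an end where the orbit tends to $o_\pm$.

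Let $\Gamma_b$ be the orbit with $a=1$. By \eqref{aux},
\[
v=-be^{3s}+\cdots,\qquad c_2=\tfrac2{11}b(4-b)e^{5s}+\cdots .
\]
It therefore suffices to find $b<0$ such that $\Gamma_b$ tends to $o_+$ or $o_-$. Suppose that there is no such $b$.

\smallskip
\emph{Step 3. Three properties of the orbits $\Gamma_b$, $b<0$.}

(i) \emph{The zeros of $x$ and of $y$ are simple.} A double zero of $y$ lies on one of the invariant lines $y=\sin\alpha=0$ or $x=y=0$. A double zero of $x$ lies on the latter line or on the curve $x=3y+2\sin\alpha=0$. This curve is invariant, since $\frac d{ds}(3y+2\sin\alpha)=3x(2\sin\alpha-3y)$. The orbit $\Gamma_b$ meets none of these sets.

(ii) \emph{Suppose that from some time on $y$ has constant sign, $|\alpha|\le\pi$ and $x\le1$. Then the orbit is bounded, $\alpha\to0$, and if $x\le0$ then $Z\to0$.} For $r=|Z|$ we have
\begin{equation}\label{r}
r\dot r=2\re Z^3-2r^2\cos\alpha .
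\end{equation}
Let $r\ge6$. If $|y|\le|x|/2$ then $x<0$ and $\dot r<0$. Otherwise $\dot r/r\le3r\le3|\dot\alpha|$. As $\alpha$ is monotone and bounded, $r$ is bounded.

Let $\alpha_\infty=\lim\alpha$. The limit set of the orbit is invariant, so $y=x\sin\alpha_\infty=0$ on it. If $\sin\alpha_\infty\ne0$, then $Z\to0$ and $\frac d{ds}\arg Z\to2\sin\alpha_\infty$. This contradicts the constant sign of $y$. If $\alpha_\infty=\pm\pi$, then \eqref{r} keeps $r$ away from $0$. On the limit set $\dot x=2x(x+1)$, so that set is $o_\pm$, which we have excluded. Hence $\alpha_\infty=0$. On the limit set $\dot x=2x(x-1)$, and the only compact invariant set in $x\le0$ is the origin.

(iii) \emph{The function $y$ has a first zero $s_b$. For $s\le s_b$ we have $0<\alpha<\pi$, and $x(s_b)<0$.} Initially $y>0$, $v>0$ and $c_2<0$. The last two inequalities persist while $y>0$. Indeed, $v$ and $c_2$ cannot vanish together, since $\xi=v=0$ is invariant. At $v=0$ we would have $\dot v=-9c_2>0$. At $c_2=0$ we would have
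\[
y\dot c_2=-2v\big(x^2v+y^2(4y+v)\big)<0 .
\]
Thus $\sin\alpha>3y>0$, and $x>0$ implies $\xi<0$, so $x<1$. Since $\alpha$ increases, (ii) shows that $y$ must vanish. At its first zero $\dot y=2x\sin\alpha<0$ by (i), which gives the claim.

\smallskip
\emph{Step 4. Shooting.}
Let $\mathcal A$ be the set of $b<0$ for which, after $s_b$, the orbit stays in the region $x<0$, $y<0$ up to and including a time at which $\alpha=-\pi$. This set is open.

Its complement in $(-\infty,0)$ is open too. Let $b\notin\mathcal A$, and suppose first that $x$ or $y$ vanishes after $s_b$ while $\alpha\ge-\pi$. The first such zero has $\alpha>-\pi$: at $\alpha=-\pi$ we have $y\ne0$, and $x=0$ would give $\dot x=-3y^2<0$. By (i) this zero persists for nearby $b$. Otherwise, by (ii), the orbit enters the open set
\[
\mathcal N=\{r<\tfrac1{10},\ |\alpha|<\tfrac12\}
\]
before reaching $\alpha=-\pi$, and so do nearby orbits. By \eqref{r}, $\dot r\le-\frac45r$ while $r\le\frac1{10}$ and $|\alpha|\le1$. So after entering $\mathcal N$ the angle $\alpha$ changes by at most $\frac38$, and never reaches $-\pi$.

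Very negative $b$ are not in $\mathcal A$. After a shift of $s$, the orbit $\Gamma_b$ has coefficients $(|b|^{-1/2},-1)$. As $b\to-\infty$ it converges to the orbit $y=\alpha=0$ which runs from $x=1$ to $x=0$. So it enters $\mathcal N$ while $\alpha$ is still small.

Small negative $b$ are in $\mathcal A$. Such an orbit follows $\Gamma_0$ into a small neighbourhood of $o_+$. It does not tend to $o_+$, so it leaves close to the unstable curve of $o_+$. In this neighbourhood $\alpha<\pi$ along the orbit, by (iii) and because $\dot y<0$ wherever $y=0$ and $\alpha<\pi$. So it leaves along the branch with $\alpha<\pi$, and it remains to follow this branch.

Put $p=-x$, $q=-y$ and $\delta=\pi-\alpha$. The branch starts with $q=2\delta+\cdots$ and $p=1+\frac12\delta^2+\cdots$, and along it
\[
\frac{dq}{d\delta}=p+\frac23\cos\delta+\frac{2p}{3q}\sin\delta,\qquad \dot p\,\big|_{p=1}=3q^2-2q\sin\delta-2(1-\cos\delta).
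\]
For $\delta\le\pi$ and $p\ge1$, the first equation gives $q>\delta+\frac23\sin\delta\ge\delta$. Then $\dot p|_{p=1}\ge3q^2-2q\delta-\delta^2>0$, so $p>1$ persists. For $\pi\le\delta\le2\pi$, the inequalities $p\ge1$ and $q\ge\pi$ give $dq/d\delta\ge\frac13-\frac2{3\pi}>0$ and $\dot p|_{p=1}>0$, so they persist as well. By the bound on $r$ in (ii), the branch reaches $\alpha=-\pi$ in finite time, with $x<-1$ and $y<0$ throughout. Hence $b\in\mathcal A$ for small $b<0$.

So $\mathcal A$ is a non-empty, proper, open and closed subset of $(-\infty,0)$, which is absurd. Therefore some $\Gamma_b$ with $b<0$ tends to $o_+$ or $o_-$. By Step 2 it defines a smooth structure on $S^7$, and $c_2\ne0$ near the first pole. The statement about $S^7\times S^1$ follows by taking the product connection.
\end{proof}

\begin{rem}
The orbit $\Gamma_0$ is the nearly parallel sphere used in \cite{II}. The solution $U=1$, $W=e^{it}\sin t$ is the round sphere with a flat connection, as in \cite{AF}. By Theorem~\ref{t7}, the structure of Theorem~\ref{ts7} is not of constant type, so it does not solve the dilatino equation. We do not classify the compact instantons of non-constant type.
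\end{rem}

\end{document}
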